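\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\ed{\mathrm{d}}
\def\dv{\mathrm{d}_V}
\def\E{\mathcal E}
\def\N{\mathcal N}
\def\D{\mathcal D}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\X{\mathcal X}
\def\O{\mathcal O}
\def\Lie{\mathcal L}
\def\q{\mathfrak q}
\def\m{\mathfrak m}
\def\W{\wedge}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[B\"acklund Transformations of the Einstein Equations]{Integrable extensions and B\"acklund transformations of the vacuum Einstein equations}
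\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
The vacuum Einstein equations acquire Lax pairs and hidden symmetries when one imposes two commuting Killing fields or self-duality. We prove that the unreduced equations have no such structure, in any dimension $n\ge 4$ and for any cosmological constant. We allow analytic auxiliary systems of any order, linear or not, whose solutions over a given metric depend on functions of at most $n-2$ variables. Every such system is inessential: its solutions can be made to follow a variation of the metric by means of a differential operator. Moreover, every auto-B\"acklund transformation is a homothety, every nonlocal symmetry is the sum of a diffeomorphism and a scaling, and every recursion operator is scalar. The bound $n-2$ is optimal.
\end{abstract}

\section{Introduction}

B\"acklund transformations entered general relativity in the 1970s. For vacuum metrics with two commuting Killing fields, Geroch \cite{Ger72} found an infinite-dimensional algebra of \emph{hidden symmetries}, Belinskii and Zakharov \cite{BZ78} a Lax pair, and Harrison \cite{Har78} a B\"acklund transformation. Self-dual vacuum metrics in dimension four also have a Lax pair, implicit in Penrose's twistor construction \cite{Pen76}, together with hidden symmetries and a recursion operator (see \cite{DM00}). All of these rest on \emph{pseudopotentials}, that is, auxiliary unknowns subject to an overdetermined system that is compatible by virtue of the field equations. Do the full Einstein equations have anything of this kind? Attempts to find such a structure go back at least to \cite{Chi84} and \cite{Gur84}.

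Several partial answers are known. In \cite{AT96}, Anderson and Torre proved that, in dimension four, a symmetry of $\Ric=0$ that depends on finitely many derivatives of the metric is the sum of a scaling and a generalized diffeomorphism. Their theorem does not reach hidden symmetries, which involve pseudopotentials. For pseudopotentials determined by ordinary differential equations, there are vanishing theorems in more than two independent variables; see \cite{Mar93} and \cite{Igo03} for determined systems, and \cite{BBH95} for conservation laws of the Einstein equations. These do not decide the matter either, since the Lax pair of the self-dual equations has an infinite-dimensional space of solutions. The closest result that covers this situation is due to Calderbank and Kruglikov \cite{CK21}, following \cite{FK14}. They showed that a nontrivial Lax pair of \emph{vector fields} is characteristic, and that a nondegenerate one forces self-duality when $n=4$ and the characteristic variety is a quadric. For auxiliary systems of general form, the question has, to our knowledge, remained open.

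In two independent variables there is a geometric approach that makes no ansatz for the auxiliary system (see \cite{CI09}, \cite{Hu19}). A B\"acklund transformation is treated as a double fibration whose projections are integrable extensions. In \cite{Hu20}, Hu carried this approach beyond rank $1$. He worked on the total space, expressed the existence of the two projections as an \emph{invariance property} of the characteristic systems, and differentiated that property to constrain the structure. We adopt the double-fibration formulation. We also differentiate an invariance condition, in our case that of characteristic varieties under the geodesic flow.

The purpose of this article is to answer the question above in the negative. The Cauchy data of the Einstein equations in dimension $n$ are functions of $n-1$ variables. We consider all auxiliary systems with less freedom than this, namely those whose solutions over a given metric depend on functions of at most $n-2$ variables. For $n=2$, this condition describes the classical integrable extensions. It is also satisfied by the Lax pairs of the KP equation ($n=3$) and of the self-dual Einstein and Yang-Mills equations ($n=4$).

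For $n\ge4$, we prove that every such extension of the Einstein equations is inessential (Theorem \ref{splitThm}); in finite rank, this means that it merely adjoins constants (Corollary \ref{finiteCor}). We then show that an auto-B\"acklund transformation can only multiply the metric by a constant (Theorem \ref{BTThm}), and that every nonlocal symmetry has the form
\[
	h=\Lie_Vg+c\,g,
\]
with $c$ constant, and $c=0$ if the cosmological constant is nonzero (Theorem \ref{symThm}). This extends the theorem of Anderson and Torre to pseudopotentials and to all dimensions. Recursion operators are likewise trivial (Theorem \ref{recThm}).

The proof has two parts. An essential extension would produce a hypersurface of the null cone that is preserved by the geodesic flow (Section \ref{rigiditySection}). This step generalizes the characteristic property of \cite{CK21}, and uses the kind of depth argument that underlies the vanishing theorem of \cite{BG95}. On the other hand, such a hypersurface would have to persist when the metric is perturbed by a gravitational wave, and we show that it cannot (Section \ref{invSection}). Perturbations were used in a related way in \cite{KM16}, to exclude polynomial integrals of geodesic flows of metrics that satisfy no field equation.

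Our results are local, and they concern constructions that apply to all Einstein metrics in an open set of jets. They say nothing about special families of solutions, or about auxiliary fields selected by global boundary conditions.

\section{Integrable Extensions and B\"acklund Transformations}

Fix $n\ge4$, a signature and a constant $\Lambda$. Let $\E$ be the infinite prolongation of the equations
\begin{equation}\label{einstein}
	\G(g):=\Ric(g)-\Lambda g=0
\end{equation}
for a metric $g=(g_{ij})$ in coordinates $x^1,\ldots,x^n$. These equations are formally integrable \cite{Gas82}. We write $\G'$ for the linearization of $\G$ at $g$. Everything below is real analytic.

\begin{Def}\label{extDef}
An \emph{integrable extension} of $\E$ is the infinite prolongation $\N$ of a system of PDEs for $g$ and finitely many further unknowns $w=(w^1,\ldots,w^r)$, taken near one of its points, such that:
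\begin{enumerate}[(1)]
\item the $x^i$ and some of the derivatives of $g$ and $w$ are coordinates on $\N$, and every other derivative is an analytic function of finitely many of them;
\item the system contains \eqref{einstein} and imposes no other condition on $g$; that is, forgetting $w$ defines a submersion $\pi:\N\to\E$.
\end{enumerate}
\end{Def}

The number of derivatives of $w$ of order at most $t$ that are generically independent along the fibres of $\pi$ is a polynomial in $t$ for large $t$. Its degree $s$ is the \emph{functional dimension} of the extension. In Cartan's language, the solutions $w$ over a given $g$ depend on functions of $s$ variables. When the polynomial is constant, the extension has \emph{finite rank}, as in \cite{Hu20}. A spectral parameter is an unknown $\lambda$ with $\ed\lambda=0$.

\begin{Def}\label{BTDef}
A \emph{B\"acklund transformation} relating two Einstein systems $\E$ and $\bar\E$ in dimension $n$ is a double fibration
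\begin{center}
\begin{tikzcd}[column sep=small]
	& \N \arrow[ld,"\pi",swap]\arrow[rd,"\bar\pi"] & \\
	\E & & \bar\E
\end{tikzcd}
\end{center}
in which $\pi$ and $\bar\pi$ are integrable extensions of functional dimension at most $n-2$, with the same contact forms. The independent variables on the two sides need not agree.
\end{Def}

\subsection{The module of contact forms}

Let $L_0$ be the field of germs of meromorphic functions on $\N$, each depending on finitely many coordinates, and let $L$ be its algebraic closure. The total derivatives $D_i$ and the vertical differential
\[
	\dv f=\ed f-\sum (D_if)\,\ed x^i
\]
extend uniquely to $L$, and they commute. We call $f$ \emph{constant} if all $D_if$ vanish.

Let $\D=L[D_1,\ldots,D_n]$ be the ring of linear differential operators, and let $\Omega$ be the $L$-span of the contact forms $\dv f$. Then $\Omega$ is a $\D$-module, generated by the components of $\dot g:=\dv g$ and of $\dv w$. Neither $\D$ nor $\Omega$ depends on the choice of independent variables.

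Let $M\subset\Omega$ be the submodule generated by $\dot g$. Condition (2) says that the defining relations of $M$ are
\[
	\G'\dot g=0.
\]
We filter $M$ by the order of an operator applied to $\dot g$. The \emph{dimension} of a finitely generated $\D$-module is the degree of its Hilbert polynomial. Thus $\dim\Omega/M=s$, unless $\Omega=M$.

\begin{Def}\label{inessDef}
An integrable extension is \emph{inessential} if the inclusion $M\subset\Omega$ has a $\D$-linear left inverse defined over $L_0$.
\end{Def}

A left inverse sends $\dv w$ to $P\dot g$ for some linear differential operator $P$. The condition therefore says that $(e,Pe)$ solves the linearization of $\N$ whenever $\G'e=0$. To first order, a change of the metric in one region then forces no change of $w$ elsewhere, so $w$ carries no scattering data. In infinite rank one cannot ask for a product decomposition instead. For example, if $I$ is a nonconstant curvature scalar, the equation $\ed w\W\ed I=0$ makes $w$ an arbitrary function of $I$. This extension depends on $g$, but it is inessential, with $Pe=(\ed w/\ed I)\,I'e$.

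\begin{Def}[cf.\ \cite{KV89}, \cite{Mar96}]\label{symDef}
A \emph{nonlocal symmetry} on $\N$ is a symmetric tensor $h$ with components in $L_0$ such that $\G'h=0$.

A \emph{recursion operator} on $\N$ is a finitely generated $\D$-module $\Omega'\supset M$ with $\dim\Omega'/M\le n-2$, together with a symmetric tensor $\theta$ with components in $\Omega'$ such that $\G'\theta=0$.
\end{Def}

In other words, a recursion operator is a linear system that produces a second solution of the linearized equations from an arbitrary first one, up to functions of at most $n-2$ variables.

\subsection{Algebraic preliminaries}

The graded ring $R=\gr\D$ is a polynomial ring in $n$ variables over $L$, with the usual Poisson bracket. We will use the following known facts.
\begin{enumerate}[(F1)]
\item A finitely generated $\D$-module $S$ has a good filtration, and $\dim S$ is the dimension of the support of $\gr S$. The induced filtration on a submodule is good. Any two good filtrations are contained in bounded shifts of each other. There is a resolution of $S$ by finitely generated filtered free modules whose associated graded complex resolves $\gr S$. (See \cite[Appendix D]{HTT08}.)
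\item Each minimal prime $\q$ of the support of $\gr S$ satisfies $\{\q,\q\}\subset\q$. (This is Gabber's theorem \cite{Gab81}; see also \cite[Appendix D]{HTT08}.)
\item If a derivation of a Noetherian $\mathbb Q$-algebra preserves an ideal, it preserves each minimal prime over that ideal \cite{Sei67}.
\item Let $S_0,M_0$ be finitely generated $R$-modules. If $M_0$ has depth at least $2$ at each prime in the support of $S_0$, then $\Hom_R(S_0,M_0)$ and $\Ext^1_R(S_0,M_0)$ vanish \cite[Proposition 1.2.10]{BH98}.
\end{enumerate}

\section{Symbols of the Linearized Equations}

In this section and the next, $\N$ is an integrable extension of arbitrary functional dimension.

Let $T=L^n$, with the inner product $\xi\cdot\eta$ given by $g$, which we use to identify vectors with covectors. Then $R=L[T]$. Put
\[
	p=\xi\cdot\xi\in R,\qquad C=\{p=0\}\subset T,\qquad \Sigma=S^2T,\qquad
	\xi\odot\eta=\xi\otimes\eta+\eta\otimes\xi,
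\]
and let $\m\subset R$ be the ideal of the origin. The inner product on $\Sigma$ is written $\<\,,\>$.

The linearized operator is (see \cite[1.174]{Bes87})
\begin{equation}\label{linEinstein}
	-2\G'e=\Box e-\Lie_{\beta e}\,g,\qquad
	(\beta e)_j=\nabla^ie_{ij}-\tfrac12\nabla_j\tr e,
\end{equation}
where $\Box$ differs from $\nabla^i\nabla_i$ by an operator of order zero. The Bianchi identity and diffeomorphism invariance give
\begin{equation}\label{bianchi}
	\beta\,\G'=0,\qquad \G'\Lie_Yg=0.
\end{equation}
The symbols of $\beta$ and of $-2\G'$ are
\begin{equation}\label{symbols}
	b(\xi)e=e\xi-\tfrac12(\tr e)\xi,\qquad G(\xi)e=p\,e-\xi\odot b(\xi)e.
\end{equation}

Let $\xi\ne0$. Then $Y\mapsto\xi\odot Y$ is injective, $b(\xi)$ is surjective, and $b(\xi)(\xi\odot Y)=pY$. Hence $\ker G(\xi)=\xi\odot T$ if $\xi\notin C$. If $\xi\in C$, then
\[
	\ker G(\xi)=\ker b(\xi)=\Pi_\xi+\xi\odot T,\qquad
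	\Pi_\xi:=\{e\in\Sigma: e\xi=0,\ \tr e=0\}.
\]
The quotients
\[
	E_\xi:=\ker G(\xi)/(\xi\odot T)
\]
form a vector bundle $E$ of rank $n(n-3)/2$ over $C\setminus0$, the bundle of \emph{polarizations}. If $\eta$ is null and $\xi\cdot\eta=1$, each class in $E_\xi$ has a unique trace-free representative that annihilates $\xi$ and $\eta$. The space $\Pi_\xi$ is orthogonal to $\xi\odot T$, and $\<\,,\>$ restricted to $\Pi_\xi$ induces a nondegenerate form on $E_\xi$.

Let $M_0$ be the $R$-module of polynomial rows $\ell(\xi):\Sigma\to L$, modulo the rows of the form $\ell'G$. If $G(k)e=0$, then $\ell\mapsto\ell(k)e$ is well defined on $M_0$; we call it \emph{evaluation at} $(k,e)$.

\begin{lemma}\label{depthLemma}
We have $\gr M=M_0$. The associated primes of $M_0$ are among $(0)$ and $(p)$. At a prime of height at least $2$, the depth of $M_0$ is at least $2$, unless the prime has height exactly $2$ and contains $p$.
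\end{lemma}

\emph{Proof}. Suppose that a polynomial row $y$ satisfies $yG=0$. Off $C$, the image of $G$ is $\ker b$. So $y$ annihilates the vector bundle $\ker b$ on all of $T\setminus0$, and $y=y'b$ with $y'$ regular on $T\setminus 0$, hence polynomial. With $N=\dim\Sigma$, we obtain a free resolution
\[
	0\longrightarrow R^n\xrightarrow{\ b\ }R^N\xrightarrow{\ G\ }R^N\longrightarrow M_0\longrightarrow0.
\]

Consider a relation $\mathsf C\,\G'$ of $M$, where $\mathsf C$ is a row of operators. If the symbol of $\mathsf C$ annihilates $G$, it equals $y'b$. By \eqref{bianchi}, we can then lower the order of $\mathsf C$ without changing $\mathsf C\,\G'$. Thus the symbol of every relation is a multiple of $G$, which proves that $\gr M=M_0$.

The projective dimension of $M_0$ is at most $2$ at $\m$. It is at most $1$ at every other prime, because $b$ splits there. It is $0$ at primes not containing $p$, because $G$ has constant rank off $C$. The remaining assertions follow from the Auslander-Buchsbaum formula, since $\m$ has height $n\ge4$.
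\qed

\begin{lemma}\label{gaugeLemma}
\begin{enumerate}[\rm (i)]
\item The map $\xi\odot:T\otimes M_0\to\Sigma\otimes M_0$ is injective. The associated primes of its cokernel $Q$ are among $(0)$ and $(p)$. In particular, $\ord\Lie_Yg=\ord Y+1$ for nonzero $Y\in T\otimes M$.
\item Let $\sigma(\xi):\Sigma\to\Sigma$ be a homogeneous polynomial matrix of degree $m$ such that $G\sigma=0$ in $\Sigma\otimes M_0$. Then
\[
	\sigma(\xi)(\xi\odot Y)=\xi\odot\sigma'(\xi)Y
\]
for a polynomial matrix $\sigma'$ of degree $m$, and $\sigma$ induces an endomorphism $\bar\sigma$ of $E$. If $\bar\sigma=0$, then $\sigma$ is zero in $Q$.
\end{enumerate}
\end{lemma}

\emph{Proof}. (i) The map is split injective at each prime other than $\m$. Since $M_0$ has depth at least $2$ at $\m$, the map is injective and $Q$ has depth at least $1$ at $\m$. Now apply Lemma \ref{depthLemma}.

(ii) By assumption, $G\sigma=\rho G$ for a polynomial matrix $\rho$, so $\sigma(\xi)$ preserves $\ker G(\xi)$. It therefore preserves the bundle $\xi\odot T$ off $C$, and so on all of $T\setminus0$. This gives $\bar\sigma$, and it gives $\sigma'$, which is regular on $T\setminus0$ and hence polynomial.

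Suppose that $\bar\sigma=0$. By (i), it suffices to prove that $\sigma$ vanishes in $Q$ after localizing at $(p)$. Over $R_{(p)}$, choose a projection $\varpi$ of $\Sigma\otimes R_{(p)}$ with kernel $\xi\odot(T\otimes R_{(p)})$. Let $\ell$ be a row of $\varpi\sigma$. It annihilates $\xi\odot T$, and it annihilates $\ker G$ at the generic point of $C$. Hence
\[
	\ell=\ell'G+p\,\ell''
\]
for some rows $\ell',\ell''$ over $R_{(p)}$. The row $\ell''$ annihilates $\xi\odot T$, so $p\,\ell''=\ell''G$ by \eqref{symbols}. Thus $\ell$ is zero in $(M_0)_{(p)}$.
\qed\\

The next lemma extracts an algebraic condition from a linear system that is solvable for every variation of the metric.

\begin{lemma}\label{compatLemma}
Let $A,B$ be matrices of operators of order at most $1$, with first-order symbols $A_1,B_1$. Suppose that
\[
	A\nu=B\dot g
\]
for a column $\nu$ of elements of $\Omega$. If $A_1(k)$ is injective and $G(k)e=0$, then $B_1(k)e$ lies in the image of $A_1(k)$.
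\end{lemma}

\emph{Proof}. Let $c$ be a row with entries in $L$ such that $cA_1(k)=0$. It suffices to find a row $\mathsf C$ of operators with $\mathsf CA=0$ whose principal symbol takes the value $c$ at $k$. Indeed, then $\mathsf CB\dot g=0$ in $M$, and evaluating the symbol at $(k,e)$ gives $cB_1(k)e=0$.

Let $l$ be a left inverse of $A_1(k)$. Put $q=\det(lA_1)$ and $r=\operatorname{adj}(lA_1)\,l$, so that $rA_1=q\cdot{\rm Id}$ and $q(k)=1$. Let $d=\deg q$, and choose operators $\mathsf Q,\mathsf R$ with symbols $q,r$. Then $\mathsf RA=\mathsf Q\cdot{\rm Id}-\mathsf H$ with $\ord\mathsf H\le d-1$. Define
\[
	\mathsf C_0=c,\qquad \mathsf C_{j+1}=\mathsf Q\mathsf C_j-\mathsf C_jA\mathsf R.
\]
Since $\mathsf C_{j+1}A=[\mathsf Q,\mathsf C_jA]+\mathsf C_jA\mathsf H$, induction gives
\[
	\ord(\mathsf C_jA)\le jd-j+1,\qquad \ord(\mathsf C_jA\mathsf R)\le(j+1)d-j.
\]
Together with $cA_1(k)=0$, this shows that $\mathsf C_j$ has order at most $jd$, and that its symbol of degree $jd$ equals $c$ at $k$.

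By (F1), applied to the module generated by the rows of $A$, there is a number $j_0$, independent of $j$, such that $\mathsf C_jA=\mathsf C_j'A$ with $\ord\mathsf C'_j\le\ord(\mathsf C_jA)+j_0$. For $j>j_0+1$ we have $\ord\mathsf C_j'<jd$, and $\mathsf C=\mathsf C_j-\mathsf C_j'$ has the required properties.
\qed

\section{The Invariance Property}\label{invSection}

Let $W$ be a finite direct sum of tensor spaces of $T$, and let $\O=L[T\times W]$. We denote points of $T\times W$ by $(\xi,u)$. An endomorphism $a$ of $T$ acts on $T\times W$ and so defines a linear vector field $\widehat a$. Let $\Gamma_i=(\Gamma^j_{ik})$ be the Christoffel matrices. The geodesic flow, with parallel transport in $W$, is the derivation
\[
	\X=\sum_i\xi^i\bigl(D_i-\widehat{\Gamma_i}\bigr)
\]
of $\O$, where $D_i$ acts on coefficients. If a polynomial is given by a tensor field, then $\X$ replaces that field by its covariant derivative along $\xi$. For $W=0$, we have the classical identity
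\begin{equation}\label{hamilton}
	\{p,\,\cdot\,\}=2\X.
\end{equation}

\begin{Def}
A subvariety $Z\subset T\times W$ is \emph{invariant} if $\X$ preserves its ideal.
\end{Def}

The coefficients of $Z$ may depend on the auxiliary unknowns in any way. Nevertheless, differentiating the invariance condition gives a constraint on $Z$ at a single point. For $k,v\in T$, let $k\W v$ be the infinitesimal rotation $\eta\mapsto(v\cdot\eta)k-(k\cdot\eta)v$.

\begin{lemma}\label{invLemma}
Let $Z\subset T\times W$ be irreducible and invariant, and let $(\xi_0,u_0)\in Z$. Suppose that $k,v\in T$ satisfy
\begin{equation}\label{admissible}
	k\cdot k=k\cdot v=v\cdot v=k\cdot\xi_0=0,\qquad v\cdot\xi_0\ne0,
\end{equation}
and that the function $k\cdot\xi$ is not identically zero on $Z$. Then $\widehat{k\W v}\,f$ vanishes at $(\xi_0,u_0)$ for every $f$ in the ideal of $Z$.
\end{lemma}

\emph{Proof}. Let $f_1,\ldots,f_N$ generate the ideal $I$ of $Z$, and write $\X f_\alpha=\sum a_{\alpha\gamma}f_\gamma$. Apply $\dv$ to the coefficients of this identity and reduce modulo $I$. If $\nu_\alpha\in\Omega\otimes_L\O/I$ is the class of $\dv f_\alpha$, we obtain
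\begin{equation}\label{linInv}
	\X\nu_\alpha-\sum_\gamma a_{\alpha\gamma}\nu_\gamma=\sum_i\xi^i\,\widehat{\dv\Gamma_i}\,f_\alpha .
\end{equation}
Here $\X$ acts on $\Omega\otimes_L\O/I$ by the Leibniz rule, and
\[
	\dv\Gamma^j_{ik}=\tfrac12g^{jl}(\nabla_i\dot g_{lk}+\nabla_k\dot g_{li}-\nabla_l\dot g_{ik}).
\]

Choose a finite-dimensional subspace $U\subset\O/I$ with all $\nu_\alpha\in\Omega\otimes U$. Expanded in a basis of $U$ and in a basis of a sufficiently large finite-dimensional subspace of $\O/I$, equation \eqref{linInv} becomes a first-order system $A\nu=B\dot g$. The symbol $A_1(k)$ is multiplication by $k\cdot\xi$ on $U^N$. It is injective, because $\O/I$ is a domain.

By \eqref{admissible}, the tensor $e=v\otimes v$ lies in $\Pi_k$. At $(k,e)$, the symbol of $\sum\xi^i\dv\Gamma_i$ is the endomorphism
\[
	\tfrac12(k\cdot\xi)\,v\otimes v-\tfrac12(v\cdot\xi)\,k\W v.
\]
Lemma \ref{compatLemma} now shows that $(v\cdot\xi)\,\widehat{k\W v}\,f_\alpha$ is divisible by $k\cdot\xi$ in $\O/I$. Evaluating at $(\xi_0,u_0)$ completes the proof.
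\qed

\begin{Prop}\label{divisorProp}
No irreducible conical hypersurface of $C$ is invariant.
\end{Prop}

\emph{Proof}. Suppose that $Z$ is such a hypersurface, and let $\xi_0\ne0$ be a smooth point of $Z$. Then $H=T_{\xi_0}Z$ is a hyperplane of $\xi_0^\perp$ that contains $\xi_0$. Since $n\ge4$, the space $\xi_0^\perp$ is spanned by null vectors. Choose a null vector $k\in\xi_0^\perp\setminus H$.

If $k$ were orthogonal to $Z$, it would be orthogonal to $H+Lk=\xi_0^\perp$, and so proportional to $\xi_0$, which is not the case. Thus $k\cdot\xi$ is not identically zero on $Z$. The vector $\xi_0$ is null and nonzero in the nondegenerate space $k^\perp/Lk$, so there is a null vector $v\in k^\perp$ with $v\cdot\xi_0=1$. By Lemma \ref{invLemma}, the vector $(k\W v)\xi_0=k$ lies in $H$. This is a contradiction.
\qed

\begin{corollary}\label{killingCor}
If $V\in T$ and $\Lie_Vg$ is a multiple of $g$, then $V=0$. If $\phi\in L$ and $\nabla^2\phi$ is a multiple of $g$, then $\phi$ is constant.
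\end{corollary}

\emph{Proof}. The ideal $(p,V\cdot\xi)$ is preserved by $\X$. If $V\ne0$, its minimal primes define invariant hypersurfaces of $C$, by (F3). For the second assertion, take $V=\nabla\phi$.
\qed

\begin{Prop}\label{parallelProp}
Let $\sigma$ be as in Lemma \ref{gaugeLemma}{\rm(ii)}, with $m\ge1$, and put $f(\xi,e,e')=\<\sigma(\xi)e,e'\>$. Suppose that $\X f$ vanishes whenever $\xi\in C\setminus0$ and $e,e'\in\Pi_\xi$. Then $\bar\sigma=0$.
\end{Prop}

\emph{Proof}. The triples $(\xi,e,e')$ in the statement form a vector bundle over $C\setminus0$. Its closure $Z_0$ is an irreducible component of the variety
\[
	p=0,\qquad e\xi=e'\xi=0,\qquad \tr e=\tr e'=0.
\]
These equations generate an ideal that is preserved by $\X$, so $Z_0$ is invariant by (F3). By assumption, the graph $Z\subset T\times\Sigma\times\Sigma\times L$ of $f$ over $Z_0$ is invariant as well. No nonzero linear function of $\xi$ vanishes on $Z$.

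Fix null vectors $\xi_0,\eta$ with $\xi_0\cdot\eta=1$, and trace-free tensors $e,e'$ that annihilate both. Since $n\ge4$, there are null vectors $a,a'$, orthogonal to $\xi_0$ and $\eta$, with $a\cdot a'=1$. The four pairs
\[
	(k,v)=(\xi_0\pm a,\ \eta\mp a'),\qquad (k,v)=(\xi_0\pm a',\ \eta\mp a)
\]
satisfy \eqref{admissible}, and the corresponding rotations $k\W v$ add up to $4\,\xi_0\W\eta$. By Lemma \ref{invLemma}, $\widehat{\xi_0\W\eta}\,f$ vanishes at $(\xi_0,e,e')$.

The endomorphism $\xi_0\W\eta$ sends $\xi_0$ to $\xi_0$, and it annihilates $e$ and $e'$. So this derivative equals $m\,f(\xi_0,e,e')$. Since $e$ and $e'$ represent arbitrary elements of $E_{\xi_0}$, we conclude that $\bar\sigma(\xi_0)=0$.
\qed

\begin{remark}
When $n=4$, the waves $(k,v\otimes v)$ have two helicities, according to whether $k\W v$ is self-dual or anti-self-dual. Within the class of self-dual metrics only one helicity is available. The proof of Proposition \ref{divisorProp} then fails for one of the two families of null planes in $C$, and that family is the one that carries the twistor Lax pair.
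\end{remark}

\section{Rigidity of Integrable Extensions}\label{rigiditySection}

\begin{Prop}\label{extProp}
Let $\N$ be any integrable extension of $\E$, and let $S$ be a finitely generated $\D$-module with $\dim S\le n-2$. Then
\[
	\Hom_\D(S,M)=\Ext^1_\D(S,M)=0.
\]
\end{Prop}

\emph{Proof}. Choose a good filtration of $S$. Every prime $\q$ in the support of $\gr S$ has height at least $2$. Suppose that $\q$ has height $2$ and contains $p$. Then $\q$ is minimal in the support, hence homogeneous, and $\{p,\q\}\subset\q$ by (F2). By \eqref{hamilton}, $\q$ defines an invariant conical hypersurface of $C$, contrary to Proposition \ref{divisorProp}.

Lemma \ref{depthLemma} and (F4) now give
\[
	\Hom_R(\gr S,M_0)=\Ext^1_R(\gr S,M_0)=0.
\]
Let $F_\bullet$ be a resolution of $S$ as in (F1). In each degree, the complex $\Hom_\D(F_\bullet,M)$ has an exhaustive filtration that is bounded below. Its associated graded complex is $\Hom_R(\gr F_\bullet,M_0)$, which is exact in degrees $0$ and $1$. Hence a cocycle of degree $0$ has zero symbol, and so vanishes. The order of a nonzero cocycle of degree $1$ can be lowered by subtracting a coboundary, and after finitely many steps we reach zero.
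\qed

\begin{theorem}\label{splitThm}
Let $n\ge4$. Every integrable extension of the vacuum Einstein equations of functional dimension at most $n-2$ is inessential. More precisely,
\begin{equation}\label{splitting}
	\Omega=M\oplus S,
\end{equation}
where $S$ is the largest submodule of $\Omega$ of dimension at most $n-2$.
\end{theorem}

\emph{Proof}. By Proposition \ref{extProp}, applied to $\Omega/M$, the inclusion $M\subset\Omega$ has exactly one $\D$-linear left inverse. Being unique, it commutes with ${\rm Gal}(L/L_0)$, and so it is defined over $L_0$. Its kernel $S$ is isomorphic to $\Omega/M$. By the same proposition, it annihilates every submodule of dimension at most $n-2$.
\qed\\

In finite rank, being inessential amounts to being trivial in the usual sense.

\begin{corollary}\label{finiteCor}
Near a generic point, an integrable extension of $\E$ of finite rank has fibre coordinates $z^1,\ldots,z^r$ in which its auxiliary equations read $D_iz^a=0$.
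\end{corollary}

\emph{Proof}. Here $S$ has finite dimension over $L$. For $\theta\in S$, we have
\[
	\ed\theta=\sum\ed x^i\W D_i\theta+\dv\theta,\qquad D_i\theta\in S.
\]
Let $\tau(\theta)$ be the image of $\dv\theta$ in $\bigwedge^2(\Omega/S)\subset M\otimes_LM$. The map $\tau$ is $\D$-linear, so its image is finite-dimensional and stable under $D_1$.

Let $\zeta$ be the symbol of $D_1$. It acts injectively on $M_0$, by Lemma \ref{depthLemma}. Looking at the term of highest degree in the first factor, we see that $\zeta\otimes1+1\otimes\zeta$ acts injectively on $M_0\otimes_LM_0$. Thus $D_1$ raises the order of each nonzero element of $M\otimes_LM$, and so $\tau=0$.

Therefore $S$ is a Frobenius system, and it is locally spanned by exact forms $\ed z^a$. These are contact forms, so $D_iz^a=0$. By \eqref{splitting}, the $z^a$ are fibre coordinates.
\qed

\section{B\"acklund Transformations and Hidden Symmetries}

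We write ${\rm pr}:\Omega\to M$ for the projection given by \eqref{splitting}.

\subsection{B\"acklund transformations}

\begin{theorem}\label{BTThm}
Let $n\ge4$, and let $\N$ be a B\"acklund transformation relating two vacuum Einstein systems. Then corresponding metrics satisfy $\bar g=c\,g$, where $c$ is constant.
\end{theorem}

\emph{Proof}. Let $\bar M\subset\Omega$ be the submodule associated to $\bar\pi$. Let $\theta\in\Sigma\otimes\bar M$ be its generating tensor, so that $\bar\G'\theta=0$; we express $\bar g$ and $\theta$ in the coordinates $x^i$. By Theorem \ref{splitThm}, $M$ and $\bar M$ are complements of the same submodule $S$. Hence ${\rm pr}:\bar M\to M$ is an isomorphism.

Let $\bar p\in R$ be the quadratic form of $\bar g$ on covectors, and suppose that $\bar p\notin(p)$. Consider any nonzero $\Phi\in\Sigma\otimes M$ with $\bar\G'\Phi=0$, and let $\sigma$ be its symbol. By \eqref{symbols} for $\bar g$, the element $\bar p\,\sigma$ is zero in $Q$. By Lemma \ref{gaugeLemma}(i), so is $\sigma$. We can therefore lower the order of $\Phi$ by subtracting some $\Lie_Y\bar g$ with $Y\in T\otimes M$, and the equation is preserved. By induction, $\Phi$ itself has the form $\Lie_Y\bar g$.

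Applied to $\Phi={\rm pr}\,\theta$, this shows that $\theta=\Lie_Y\bar g$ for some $Y\in T\otimes\bar M$. In $\bar M$, however, $\theta$ is nonzero and has order $0$. This contradicts Lemma \ref{gaugeLemma}(i) for $\bar M$.

Thus $\bar g=\phi^{-2}g$ for some $\phi\in L$. The trace-free Ricci tensors of $\bar g$ and $g$ differ by the trace-free part of $(n-2)\phi^{-1}\nabla^2\phi$ (see \cite[1.159]{Bes87}). Both vanish, so $\phi$ is constant by Corollary \ref{killingCor}.
\qed

\subsection{Nonlocal symmetries and recursion operators}

For $h\in\Sigma$, let $\H_h$ be the derivative at $t=0$ of the operator $-2\G'$ formed with the metric $g+th$. It has order at most $2$. By \eqref{symbols}, its symbol is
\begin{equation}\label{Hsymbol}
	e\longmapsto-h(\xi,\xi)\,e\mod\xi\odot T.
\end{equation}

\begin{Prop}\label{transportProp}
Let $\N$ be any integrable extension. Suppose that $h\in\Sigma$ and $\Phi\in\Sigma\otimes M$ satisfy
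\begin{equation}\label{determining}
	-2\G'\Phi+\H_h\dot g=0.
\end{equation}
Then $h=\Lie_Vg+\phi\,g$ for some $V\in T$ and $\phi\in L$. If $h=0$, then $\Phi=c\,\dot g+\Lie_Yg$ with $c$ constant and $Y\in T\otimes M$.
\end{Prop}

\emph{Proof}. Put $m_0=1$ if $h\ne0$, and $m_0=0$ if $h=0$. By \eqref{bianchi}, we may add any $\Lie_Yg$ to $\Phi$. Use this freedom to write $\Phi=\mathsf P\dot g$ with $\ord\mathsf P\le m$, where $m\ge m_0$ is as small as possible. Let $\sigma$ be the symbol of $\mathsf P$ of degree $m$. The terms of order $m+2$ in \eqref{determining} give $G\sigma=0$ in $\Sigma\otimes M_0$, so Lemma \ref{gaugeLemma}(ii) applies.
\vskip 2mm

\emph{Step 1.} We first derive the transport equation of geometric optics for $\sigma$. Let $\mathsf P'$ be an operator with symbol $\sigma'$. Then, for every $Y$,
\[
	\mathsf P\,\Lie_Yg=\Lie_{\mathsf P'Y}\,g+\Psi Y,
\]
where $\Psi$ is an operator of order at most $m$. By \eqref{linEinstein}, we have $\Box\dot g=\Lie_{\beta\dot g}\,g$. Hence \eqref{determining} can be written as
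\begin{equation}\label{commutator}
	[\Box,\mathsf P]\dot g+\Psi\beta\dot g+\H_h\dot g=\Lie_Yg,\qquad Y=\beta\Phi-\mathsf P'\beta\dot g.
\end{equation}
The commutator $[\Box,\mathsf P]$ has order at most $m+1$, and its symbol of that degree is $2\nabla_\xi\sigma$. So the left side of \eqref{commutator} has order at most $m+1$, and $\ord Y\le m$ by Lemma \ref{gaugeLemma}(i).

Let $\xi\in C\setminus0$ and $e,e'\in\Pi_\xi$. Take symbols of degree $m+1$ in \eqref{commutator}, evaluate at $(\xi,e)$, and pair with $e'$. The term $\Psi\beta\dot g$ drops out because $b(\xi)e=0$. The right side drops out because $e'$ is orthogonal to $\xi\odot T$. With $f=\<\sigma(\xi)e,e'\>$, and using \eqref{Hsymbol}, we obtain
\begin{equation}\label{transport}
	2\X f=\begin{cases}h(\xi,\xi)\<e,e'\>&\text{if }m=1,\\0&\text{otherwise.}\end{cases}
\end{equation}

\emph{Step 2.} Suppose that $m>m_0$. Then $m\ge1$ and the right side of \eqref{transport} vanishes, so $\bar\sigma=0$ by Proposition \ref{parallelProp}. By Lemma \ref{gaugeLemma}(ii), subtracting a suitable $\Lie_Yg$ lowers the order of $\Phi$. This contradicts the choice of $m$. Hence $m=m_0$.
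\vskip 2mm

\emph{Step 3.} Let $h\ne0$, so that $m=1$. The covariant derivative $\nabla_\xi$ preserves the bundles $\Pi_\xi$ and $\xi\odot T$ over $C\setminus0$, so it acts on rational sections of $E$. Equation \eqref{transport} says that $2[\nabla_\xi,\bar\sigma]=h(\xi,\xi)\,{\rm Id}$. Taking traces,
\[
	2\X(\tr\bar\sigma)=({\rm rank}\,E)\,h(\xi,\xi)\quad\text{on }C.
\]
The function $\tr\bar\sigma$ is regular on $C\setminus0$ and homogeneous of degree $1$. Since $C$ is normal, it is linear, say $({\rm rank}\,E)\,V\cdot\xi$. Then $h-\Lie_Vg$ vanishes on all null vectors, and so it is a multiple of $g$.
\vskip 2mm

\emph{Step 4.} Let $h=0$, so that $m=0$. Now $\sigma$ and $\sigma'$ are independent of $\xi$, and
\[
	\xi\odot\sigma'Y=\sigma(\xi\odot Y)=Y\odot\sigma'\xi
\]
for all $\xi,Y\in T$. By unique factorization in the symmetric algebra of $T$, every $Y$ is an eigenvector of $\sigma'$. So $\sigma'$, and with it $\sigma$, is multiplication by some $c\in L$. By \eqref{transport}, $\sum\xi^iD_ic$ vanishes on $C$. Hence $c$ is constant.
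\qed

\begin{theorem}\label{symThm}
Let $n\ge4$, and let $\N$ be an integrable extension of the vacuum Einstein equations of functional dimension at most $n-2$. Every nonlocal symmetry on $\N$ has the form
\[
	h=\Lie_Vg+c\,g,
\]
where $c$ and the components of $V$ are meromorphic functions on $\N$, $c$ is constant, and $\Lambda c=0$.
\end{theorem}

\emph{Proof}. Apply $\dv$ to $\G'h=0$. Since the second variation of $\G$ is symmetric, we obtain
\[
	-2\G'(\dv h)+\H_h\dot g=0.
\]
Therefore $\Phi={\rm pr}(\dv h)$ satisfies \eqref{determining}, and $h=\Lie_Vg+\phi\,g$ by Proposition \ref{transportProp}. The pair $(V,\phi)$ is unique by Corollary \ref{killingCor}, so it is defined over $L_0$. Finally,
\[
	0=\G'(\phi g)=-\tfrac{n-2}{2}\nabla^2\phi-\tfrac12(\nabla^i\nabla_i\phi)\,g-\Lambda\phi\,g.
\]
By Corollary \ref{killingCor}, $\phi$ is constant. It follows that $\Lambda\phi=0$.
\qed

\begin{theorem}\label{recThm}
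Let $n\ge4$, and let $(\Omega',\theta)$ be a recursion operator on any integrable extension of the vacuum Einstein equations. Then $\Omega'=M\oplus S'$ for a submodule $S'$, and
\[
	\theta=c\,\dot g+\Lie_Yg+\theta_0,
\]
where $c$ is constant, $Y\in T\otimes M$ and $\theta_0\in\Sigma\otimes S'$.
\end{theorem}

\emph{Proof}. The decomposition exists by Proposition \ref{extProp}. Apply Proposition \ref{transportProp}, with $h=0$, to the component of $\theta$ in $\Sigma\otimes M$.
\qed\\

Thus, up to a diffeomorphism, a recursion operator multiplies a given linearized solution by a constant and adds a solution that it also produces from zero.

\begin{remark}
The bound $n-2$ cannot be raised. Adjoin to $g$ a linearized field $h$ in de Donder gauge, that is, a solution of $\Box h=0$ and $\beta h=0$. This extension has functional dimension $n-1$. The field $h$ is a nonlocal symmetry on it, and it is not the sum of a diffeomorphism and a scaling, since it may be any gravitational wave. The proof of Theorem \ref{symThm} uses the functional dimension only through the existence of ${\rm pr}$, so this extension is also essential.
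\end{remark}

\end{document}
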